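\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf On an elementary approach to the Cauchy problem \\ for the log--KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carles and Pelinovsky on global existence
and conditional well-posedness for the logarithmic Korteweg--de Vries (log--KdV) equation in its
energy space. No dispersive estimate is used. The approximating solutions solve an ordinary
differential equation, and the argument is driven by one $L^2$ estimate for the difference of two
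weak solutions. This estimate also strengthens the theorem: every weak solution in $H^1(\R)$
conserves the $L^2$ norm, and uniqueness needs a bound on the logarithmic derivative of only one
of the two solutions.
\end{abstract}

\section{Introduction}

Long waves in granular chains with nearly linear Hertzian contact forces are described
asymptotically \cite{Chat,JP} by the log--KdV equation
\begin{equation}
\label{logKdV}
v_t + v_{xxx} + f(v)_x = 0, \qquad f(v) := v \log|v|, \qquad (x,t) \in \R \times \R,
\end{equation}
where $v$ is real and $f(0)=0$. Formally, the flow preserves the $L^2$ norm and the energy
\begin{equation}
\label{energy}
E(v) := \frac12 \int_\R v_x^2 \, dx - \int_\R W(v) \, dx, \qquad
W(v) := \frac12 v^2 \log|v| - \frac14 v^2.
\end{equation}
The energy is finite on
$$
X := \left\{ v \in H^1(\R) : \ v^2 \log|v| \in L^1(\R) \right\}.
$$

Carles and Pelinovsky \cite[Theorem 1.2]{CP} constructed global weak solutions for all data in $X$.
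They obtained uniqueness, continuity, continuous dependence and the conservation laws when
$\partial_x \log|v|$ is bounded. Their scheme is modelled on the theory of the log--NLS equation
\cite{CH,Caz83,Caz}, and it was carried over to periodic data in \cite{NPC}. The approximating
solutions in \cite{CP} come from an adaptation of the contraction argument of Kenig, Ponce and Vega
\cite{KPV}, which rests on Strichartz, local smoothing and maximal function estimates. Uniqueness is
derived from a formal energy computation for two solutions that both have a bounded logarithmic
derivative. For the remaining assertions, the reader is referred to \cite[Section 9.3]{Caz}.
Conservation of the $L^2$ norm for general weak solutions is left open \cite[Remark 2.4]{CP}.

The purpose of this note is to prove the whole of that theorem by elementary means.
We first fix the terminology. A \emph{weak solution} on an interval $I$ is a bounded, weakly
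continuous map $v : I \to H^1(\R)$ such that
\begin{equation}
\label{weak}
\langle v(t) - v(s), \psi \rangle = \int_s^t \big[ \langle v, \psi''' \rangle
+ \langle f(v), \psi' \rangle \big] d\tau, \qquad s,t \in I, \quad \psi \in C_0^\infty(\R),
\end{equation}
where $\langle g,h \rangle := \int_\R gh \, dx$. Any distributional solution in
$L^\infty(I,H^1(\R))$ has this form after a change on a null set of times. By Sobolev's embedding,
a weak solution is a bounded continuous function of $(x,t)$. Convergence and boundedness in $X$
refer to the distance
$$
d(g,h) := \| g-h \|_{H^1} + \| W(g) - W(h) \|_{L^1},
$$
for which $E$ is continuous. This is the usual topology of $X$, see Remark \ref{remark-Orlicz}.

\begin{theo}
\label{theorem-main}
Let $v_0 \in X$.
\begin{itemize}
\item[(i)] Equation \eqref{logKdV} has a weak solution $v \in L^\infty(\R,X)$ with $v(0)=v_0$ and
$$
\| v(t) \|_{L^2} = \| v_0 \|_{L^2}, \qquad E(v(t)) \leq E(v_0), \qquad t \in \R.
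$$
\item[(ii)] Suppose that such a solution satisfies, for some $K \geq 0$ and some interval $I \ni 0$,
\begin{equation}
\label{condition}
|v_x| \leq K |v| \quad \text{almost everywhere in } \R \times I.
\end{equation}
Then $v$ is the only weak solution on $I$ with $v(0)=v_0$, it belongs to $C(I,X)$, and
$E(v(t)) = E(v_0)$ for all $t \in I$. Moreover, let $u_j : I \to X$ be weak solutions with
$E(u_j(t)) \leq E(u_j(0))$ on $I$, for instance those of {\rm (i)}. If $u_j(0) \to v_0$ in $X$,
then $u_j(t) \to v(t)$ in $X$, uniformly on compact subsets of $I$.
\end{itemize}
\end{theo}

The hypothesis $\partial_x \log|v| \in L^\infty$ of \cite{CP} implies \eqref{condition} with
$I=(-t_0,t_0)$, because $\partial_x \log|v| = v_x/v$ on the open set $\{v \neq 0\}$ and $v_x=0$
almost everywhere on its complement. Hence Theorem \ref{theorem-main} contains
\cite[Theorem 1.2]{CP}. The key to the proof is the following comparison estimate, in which
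nothing more is asked of $u$ than to be a weak solution.

\begin{theo}
\label{theorem-compare}
If $u$ and $v$ are weak solutions on $I$ and $v$ satisfies \eqref{condition}, then
\begin{equation}
\label{compare}
\| u(t) - v(t) \|_{L^2} \leq e^{2K|t-s|} \| u(s) - v(s) \|_{L^2}, \qquad s,t \in I.
\end{equation}
In particular (take $v=0$, $K=0$, and exchange $s$ and $t$), every weak solution conserves the
$L^2$ norm.
\end{theo}

\begin{rem}
The one-sided form of Theorem \ref{theorem-compare} is what makes the proof short.
Comparison with the zero solution prevents the approximating solutions from losing mass at
spatial infinity, which gives the energy inequality. Comparison with a solution restarted at
another time, for which \eqref{condition} is not known beforehand, turns this inequality into an
equality.
\end{rem}

\begin{rem}
As observed in \cite{CP}, the Gaussian solitary wave $e^{1/2-x^2/4}$ violates \eqref{condition}.
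We do not address its stability or the linearized equation, for which see \cite{CP,JP,Pel}.
\end{rem}

The individual tools are known. The frequency cut-off is Friedrichs' method (see \cite{BCD}).
The regularization of $f$ is that of Bao, Carles, Su and Tang \cite{BCST}. It was used for the
log--NLS equation by Hayashi and Ozawa \cite{HO}, who also localize the $L^2$ estimate and deduce
strong convergence from the conservation of mass. The proof of Theorem \ref{theorem-compare}
combines Kato's weighted $L^2$ identity \cite{Kato} with the relative entropy method of Dafermos
\cite{Daf} and DiPerna \cite{DiP}. The splitting of the potential energy, and the passage from
uniqueness to conservation of energy and continuity, follow \cite{CH,Caz}. No result of these works
is needed below.

Both theorems are proved in Section 2.

\section{Construction and uniqueness of global solutions}

In Sections 2.1--2.3 we obtain a weak solution as a limit of solutions with compactly supported
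Fourier transform. Section 2.4 is independent of this construction and proves
Theorem \ref{theorem-compare}. Section 2.5 completes the proof of Theorem \ref{theorem-main}.

\subsection{Approximation by an ordinary differential equation}

For $n \geq 2$, set $f_n(y) := y \log(|y| + 1/n)$ and $W_n(y) := \int_0^y f_n$, so that
$f_n \in C^1(\R)$. Since $0 \leq y \log(1 + \frac{1}{ny}) \leq \frac1n$ for $y>0$, we have
\begin{equation}
\label{fn-close}
|f_n(y) - f(y)| \leq \frac1n, \qquad 0 \leq W_n(y) - W(y) \leq \frac{|y|}{n}, \qquad y \in \R.
\end{equation}
Also, for every $M>0$,
\begin{equation}
\label{fn-size}
|f_n(y)| \leq C_M |y| \log n, \qquad |y| \leq M.
\end{equation}
Let $V_n$ be the space of real functions in $L^2(\R)$ whose Fourier transform is supported in
$[-n,n]$, and let $P_n$ be the orthogonal projection onto $V_n$. It commutes with $\partial_x$, and
\begin{equation}
\label{tail}
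\| h - P_n h \|_{L^2} \leq \frac1n \| h_x \|_{L^2}, \qquad h \in H^1(\R).
\end{equation}
On $V_n$ the operator $\partial_x$ is bounded and skew-symmetric, and $V_n$ embeds in $L^\infty(\R)$.
Therefore the functional
$$
E_n(h) := \frac12 \int_\R h_x^2 \, dx - \int_\R W_n(h) \, dx
$$
is differentiable on $V_n$, and its gradient $F_n(h) = -h_{xx} - P_n f_n(h)$ is Lipschitz on bounded
subsets of $V_n$. By the Picard--Lindel\"of theorem, the problem
\begin{equation}
\label{ODE}
v^n_t = \partial_x F_n(v^n), \qquad v^n(0) = P_n v_0,
\end{equation}
has a local $C^1$ solution with values in $V_n$. Using $P_n v^n_x = v^n_x$, we find
$$
\frac12 \frac{d}{dt} \| v^n \|_{L^2}^2
= \int_\R \partial_x \Big[ \frac12 (v^n_x)^2 + W_n(v^n) \Big] dx = 0, \qquad
\frac{d}{dt} E_n(v^n) = \langle F_n(v^n), \partial_x F_n(v^n) \rangle = 0.
$$
The first identity shows that $v^n$ is global, with $\| v^n(t) \|_{L^2} \leq \| v_0 \|_{L^2}$.

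\subsection{Uniform bounds}

Put $G(y) := \frac13 |y|^3 - W(y)$ and $G_n(y) := \frac13 |y|^3 - W_n(y)$.
Since $\log(y+1/n) \leq y$ for $y \geq 0$, we have $G \geq G_n \geq 0$.
A function $h \in H^1(\R)$ lies in $X$ if and only if $G(h) \in L^1(\R)$, and then
\begin{equation}
\label{split}
E(h) = \frac12 \| h_x \|_{L^2}^2 + \| G(h) \|_{L^1} - \frac13 \| h \|_{L^3}^3 .
\end{equation}
From $\| h \|_{L^3}^3 \leq \| h \|_{H^1} \| h \|_{L^2}^2$ we obtain
\begin{equation}
\label{coercive}
\frac14 \| h \|_{H^1}^2 + \| G(h) \|_{L^1} \leq E(h) + \frac12 \| h \|_{L^2}^2 + \frac19 \| h \|_{L^2}^4 .
\end{equation}
Both \eqref{split} and \eqref{coercive} hold with $E_n, G_n$ in place of $E, G$, for all
$h \in H^1(\R)$.

The projection $P_n$ increases neither $\| v_0 \|_{L^2}$ nor $\| \partial_x v_0 \|_{L^2}$, so the
functions $P_n v_0$ are uniformly bounded. Hence \eqref{fn-size}, \eqref{tail} and $W_n \geq W$ give,
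for all $t \in \R$,
\begin{equation}
\label{En-bound}
E_n(v^n(t)) = E_n(P_n v_0) \leq E_n(v_0) + C \| v_0 - P_n v_0 \|_{L^2} \log n
\leq E(v_0) + C \frac{\log n}{n},
\end{equation}
where $C$ depends only on $\| v_0 \|_{H^1}$. By \eqref{coercive} for $E_n$, the functions $v^n(t)$
are bounded in $H^1(\R)$, and thus in $L^\infty(\R)$, uniformly in $n$ and $t$.

\subsection{The limit $n \to \infty$}

Let $\psi \in C_0^\infty(\R)$. By \eqref{ODE} and \eqref{fn-close}--\eqref{tail},
\begin{equation}
\label{weak-n}
\frac{d}{dt} \langle v^n, \psi \rangle
= \langle v^n, \psi''' \rangle + \langle f_n(v^n), P_n \psi' \rangle
= \langle v^n, \psi''' \rangle + \langle f(v^n), \psi' \rangle + \mathcal{O}\Big( \frac{\log n}{n} \Big),
\end{equation}
uniformly in $t$. In particular, the functions $t \mapsto \langle v^n(t), \psi \rangle$ are uniformly
bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a
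subsequence they converge locally uniformly for each $\psi$ in a countable family dense in $L^2(\R)$.
In view of the $H^1$ bound, there is a bounded, weakly continuous map $v : \R \to H^1(\R)$ with
$v(0)=v_0$ such that, along this subsequence,
\begin{equation}
\label{limit}
v^n(t) \rightharpoonup v(t) \quad \text{in } H^1(\R) \quad \text{for every } t \in \R.
\end{equation}
Point evaluations are continuous on $H^1(\R)$, so $v^n(x,t) \to v(x,t)$ for every $(x,t)$.
Integrating \eqref{weak-n} in time and using dominated convergence, we obtain \eqref{weak}.
Thus $v$ is a weak solution on $\R$.

\subsection{Comparison of two solutions}

We now prove Theorem \ref{theorem-compare}. In this subsection $u$ and $v$ are as in that theorem.
Set $w := u-v$ and $g := f(u)-f(v)$. For $\phi \in C_0^\infty(\R)$ and $s,t \in I$, we claim that
\begin{equation}
\label{Kato}
\frac12 \int_\R \phi \, \big[ w(t)^2 - w(s)^2 \big] dx = \int_s^t \!\! \int_\R
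\Big[ \frac12 \phi''' w^2 - \frac32 \phi' w_x^2 + \phi' w g + \phi \, w_x g \Big] dx \, d\tau .
\end{equation}
Indeed, let $w^\delta$ and $g^\delta$ be the mollifications of $w$ and $g$ in $x$. By \eqref{weak},
the equation $w^\delta_t + w^\delta_{xxx} + g^\delta_x = 0$ holds classically. Multiplying it by
$\phi w^\delta$ and integrating by parts, we get \eqref{Kato} for $w^\delta$ and $g^\delta$.
As $\delta \to 0$, we have $w^\delta \to w$ in $H^1(\R)$ and $g^\delta \to g$ in $L^2_{\rm loc}(\R)$
at each time, with bounds uniform in time. This proves \eqref{Kato}.

The last term in \eqref{Kato} is the only one without a derivative of $\phi$. To treat it, we set
$$
Q := W(u) - W(v) - f(v) w
$$
and show that, for almost every time,
\begin{equation}
\label{remainder}
Q_x = w_x g + r, \qquad |r| \leq 2K w^2.
\end{equation}
Fix a time at which $|v_x| \leq K|v|$ for almost every $x$. By Gronwall's inequality in $x$, either
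$v$ vanishes identically at that time or it has no zeros. In the first case \eqref{remainder} holds
with $r=0$. In the second case the chain rule applies to $f(v)$ and gives, with $z := u/v$,
$$
r = v_x \big[ f(u) - f(v) - f'(v) w \big] = v_x \, v \, \big[ f(z) - z + 1 \big].
$$
Now
$$
|f(z) - z + 1| \leq 2 (z-1)^2, \qquad z \in \R.
$$
For $z \geq 0$ this follows from $z-1 \leq z \log z \leq z(z-1)$, and for $z<0$ from
$|f(z)| \leq 1+z^2$. Hence $|r| \leq 2K v^2 (z-1)^2 = 2K w^2$, which is \eqref{remainder}.

Inserting \eqref{remainder} in \eqref{Kato} and integrating by parts, we arrive at
\begin{equation}
\label{Kato-2}
\frac12 \int_\R \phi \, \big[ w(t)^2 - w(s)^2 \big] dx = \int_s^t \!\! \int_\R
\Big[ \frac12 \phi''' w^2 - \frac32 \phi' w_x^2 + \phi' (w g - Q) - \phi \, r \Big] dx \, d\tau .
\end{equation}
Since $u$ and $v$ are bounded and $W'=f$ is continuous, $|wg - Q| \leq C|w|$.
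Take $\phi(x) = \chi(x/R)$ with $\chi \in C_0^\infty(\R)$, $0 \leq \chi \leq 1$ and $\chi(0)=1$.
As $w$ is bounded in $H^1(\R)$, the first three terms on the right of \eqref{Kato-2} contribute at most
$$
C |t-s| \big( \| \phi''' \|_{L^\infty} + \| \phi' \|_{L^\infty} + \| \phi' \|_{L^2} \big)
= \mathcal{O}(R^{-1/2}) \quad \text{as } R \to \infty.
$$
In the limit we obtain
$$
\Big| \| w(t) \|_{L^2}^2 - \| w(s) \|_{L^2}^2 \Big| \leq 4K \Big| \int_s^t \| w(\tau) \|_{L^2}^2 \, d\tau \Big|,
$$
and Gronwall's inequality yields \eqref{compare}. This proves Theorem \ref{theorem-compare}.

\subsection{Energy and continuous dependence}

Let $v$ be the solution of Section 2.3 and fix $t \in \R$. By Theorem \ref{theorem-compare},
$$
\| v(t) \|_{L^2} = \| v_0 \|_{L^2} \geq \| v^n(t) \|_{L^2}.
$$
So the weak convergence \eqref{limit} is strong in $L^2(\R)$ and, by the uniform bound, in $L^3(\R)$.
By \eqref{fn-close}, $G_n(v^n(t)) \to G(v(t))$ pointwise. We pass to the limit in the expression
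\eqref{split} for $E_n(v^n(t))$, using weak lower semicontinuity for the first term and Fatou's lemma
for the second. With \eqref{En-bound}, this gives $v(t) \in X$ and $E(v(t)) \leq E(v_0)$.
Then \eqref{coercive} shows that $v \in L^\infty(\R,X)$, and part (i) of Theorem \ref{theorem-main}
is proved.

Now let $v$ be as in part (ii). Uniqueness is immediate from \eqref{compare}.
Given $s \in I$, part (i) and a time translation provide a weak solution $u$ with $u(s)=v(s)$ and
$E(u(t)) \leq E(v(s))$ for all $t \in \R$. By \eqref{compare}, $u=v$ on $I$. Taking $t=0$, we get
$E(v_0) \leq E(v(s))$, so the energy is conserved on $I$.

Finally, let $u_j$ be as in part (ii), and let $t_j \to t$ in $I$. We claim that
\begin{equation}
\label{claim}
h_j := u_j(t_j) \longrightarrow h := v(t) \quad \text{in } X.
\end{equation}
The map $v$ is weakly continuous and has constant $L^2$ norm, so it is continuous in $L^2(\R)$.
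Together with \eqref{compare}, this gives $h_j \to h$ in $L^2(\R)$. Furthermore,
$$
\limsup_{j \to \infty} E(h_j) \leq \lim_{j \to \infty} E(u_j(0)) = E(v_0) = E(h).
$$
By \eqref{coercive}, $h_j$ is bounded in $H^1(\R)$. Hence $h_j \to h$ weakly in $H^1(\R)$, pointwise,
and strongly in $L^3(\R)$. It follows from \eqref{split} that
$$
\limsup_{j \to \infty} \Big[ \frac12 \| \partial_x h_j \|_{L^2}^2 + \| G(h_j) \|_{L^1} \Big]
\leq \frac12 \| \partial_x h \|_{L^2}^2 + \| G(h) \|_{L^1}.
$$
Each of the two terms is lower semicontinuous, as above, so each of them converges.
Therefore $h_j \to h$ in $H^1(\R)$ and, by Scheff\'e's lemma, $G(h_j) \to G(h)$ in $L^1(\R)$.
Since $W(y) = \frac13|y|^3 - G(y)$, this proves \eqref{claim}.

The choice $u_j = v$ in \eqref{claim} shows that $v \in C(I,X)$. For general $u_j$, it follows that
$d(u_j(t_j),v(t_j)) \to 0$ whenever $t_j$ converges in $I$. Applied to subsequences, this gives
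uniform convergence on compact subsets of $I$. The proof of Theorem \ref{theorem-main} is complete.

\begin{rem}
\label{remark-Orlicz}
No topology on $X$ is specified in \cite{CP}. In \cite{Caz83,Caz}, $X$ is normed as the intersection of
$H^1(\R)$ with an Orlicz space whose Young function equals $-y^2 \log y^2$ near $0$. This norm has the
same convergent sequences as $d$. Indeed, that Young function is comparable to $G$ on bounded sets,
which suffices because $H^1(\R) \subset L^\infty(\R)$. The even function $G$ is convex, as
$G''(y) = 2y - 1 - \log y > 0$ for $y>0$. It satisfies $G(2y) \leq C G(y)$, as the ratio $G(2y)/G(y)$
has finite limits at $0$ and $\infty$. Thus $G(a \pm b) \leq C[G(a)+G(b)]$. If $h_j \to h$ in $H^1(\R)$
with $h_j,h \in X$, the generalized dominated convergence theorem then shows that $G(h_j) \to G(h)$
in $L^1(\R)$ if and only if $G(h_j - h) \to 0$ in $L^1(\R)$. Under the doubling condition, the latter
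is convergence in the Orlicz norm.
\end{rem}

\end{document}
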